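\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\def\Per{{\rm Per}}
\def\PerM{{\rm Per}_M}
\def\Vol{{\rm Vol}}
\def\tr{{\rm tr}\,}
\def\RR{\mathbb R}
\def\FF{\mathbb F}
\def\HH{\mathcal H}
\def\MM{\mathcal M}
\def\one{\mathbf 1}
\def\eps{\varepsilon}

\begin{document}

\title[Maximal perimeter after Steiner symmetrizations]
{The maximal perimeter after\\ multiple Steiner symmetrizations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the largest perimeter that a subset of a ball in $\RR^n$ can have after Steiner symmetrization along $n$ given linearly independent directions. The maximum is attained by a typical measurable set, in the sense of Baire category.
\end{abstract}
\maketitle

Steiner symmetrization never increases perimeter (see~\cite{CCF}), and it can turn a set of infinite perimeter into one of finite perimeter. Burchard and Chambers~\cite{BC} proved that for linearly independent unit vectors $u_1,\dots,u_n$ and every compact subset $A$ of the ball $B_R\subset\RR^n$,
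\begin{equation}\label{eq:BC}
\Per(S_{u_n}\dots S_{u_1}A)\ \le\ \frac{2n\omega_{n-1}R^{n-1}}{|\det(u_1,\dots,u_n)|}\,,
\end{equation}
where $\omega_k$ is the volume of the unit ball in $\RR^k$. To our knowledge, this estimate has not been improved since.

Our main result replaces the right hand side of Eq.~\eqref{eq:BC} with the optimal value, in every dimension and for every choice of directions.

\begin{thm}[Sharp perimeter estimate]\label{thm:per}
Let $u_1,\dots,u_n$ be linearly independent unit vectors in $\RR^n$, and define $\xi_1,\dots,\xi_n\in\RR^n$ by
$$
\xi_j\cdot u_i=u_j\cdot u_i\quad (i\le j)\,,\qquad \xi_j\cdot u_i=0\quad (i>j)\,.
$$
Then every measurable set $A\subset B_R$ satisfies
\begin{equation}\label{eq:per}
\Per(S_{u_n}\dots S_{u_1}A)\ \le\ 2\omega_{n-1}R^{n-1}\sum_{j=1}^n|\xi_j|\,.
\end{equation}
There are measurable sets for which equality holds, and the right hand side is also the supremum of the left hand side over compact sets $A\subset B_R$.
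\end{thm}

For two directions in the plane at an angle $\theta$, the maximal perimeter is thus $4R(1+1/\sin\theta)$, while Eq.~\eqref{eq:BC} gives $8R/\sin\theta$. In higher dimensions the two bounds can differ in order of magnitude. We will see that
\begin{equation}\label{eq:sigma}
\frac1{2\sigma}\ \le\ \sum_{j=1}^n|\xi_j|\ \le\ \frac{n^{3/2}}{\sigma}\,,
\end{equation}
where $\sigma$ is the smallest singular value of the matrix $(u_1,\dots,u_n)$. If the directions are $e_n$ and $e_n\cos\theta+e_j\sin\theta$ for $j<n$, then the maximal perimeter has order $\theta^{-1}$ as $\theta\to0$, while the bound in Eq.~\eqref{eq:BC} has order $\theta^{1-n}$. The theorem also yields the best bound that involves only the determinant (Corollary~\ref{cor:det}). Longer sequences of directions are considered at the end of the paper.

Inequality~\eqref{eq:per} by itself is a modest refinement of~\cite{BC}. For compact sets, it follows from Lemma~2 of that paper by choosing the lengths of the line segments optimally. The main work is to prove that it cannot be improved. Each symmetrization superimposes the boundaries of a continuum of parallel slices, and this tends to smooth them out and produce cancellations. We will dilate each slice slightly, by its own factor, so that neither effect occurs. The idea of lining up the faces of scaled polytopes by a category argument is due to Chang, Cs\"ornyei, H\'era, and Keleti~\cite{CCHK}, following K\"orner's construction of Besicovitch sets~\cite{K}.

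\medskip
Let us fix the notation. We write $\Vol$ for Lebesgue measure, $\HH^k$ for Hausdorff measure, and $\|\mu\|$ for the total variation of a scalar or vector measure $\mu$. The ball $B_R$ is closed and centered at the origin, and $B=B_1$. Our interest is in $n\ge2$, but we allow $n=1$, with $\omega_0=1$, in order to start an induction. The measurable subsets of $B_R$, modulo null sets, form a complete metric space $\MM_R$ with distance $\Vol(E\triangle F)$.

Given a unit vector $u$, let $P_u$ be the orthogonal projection onto $u^\perp$. The {\bf length function} of a bounded measurable set $E$ is
$$
\ell(y)=\HH^1(E\cap(y+\RR u))\,,\qquad y\in u^\perp\,,
$$
and the {\bf Steiner symmetrization} of $E$ is $S_uE=\{y+tu:|t|<\ell(y)/2\}$, up to a null set. It preserves volume, maps $\MM_R$ to itself, commutes with dilations, and satisfies
\begin{equation}\label{eq:basic}
\Vol(S_uE\triangle S_uF)\le\Vol(E\triangle F)\,,\qquad S_u(E+w)=S_uE+P_uw\,.
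\end{equation}
For a sequence of unit vectors $u_1,\dots,u_m$, we abbreviate $P_k=P_{u_k}$ and $A_k=S_{u_k}\dots S_{u_1}A$.

The {\bf perimeter} of $E$ is $\Per(E)=\|D\one_E\|$. It is lower semicontinuous on $\MM_R$. When it is finite, $D\one_E$ equals $-\nu$ times the restriction of $\HH^{n-1}$ to the reduced boundary $\partial^*E$, where $\nu$ is the outer unit normal. The derivative along a vector $w$ satisfies
\begin{equation}\label{eq:var}
\|D_w\one_E\|=\sup_{h>0}\frac1h\Vol(E\triangle(E+hw))\,.
\end{equation}
For these facts, and for the slicing of functions of bounded variation along lines, see~\cite[Chapter 3]{AFP}.

The symmetrizations carry the direction $u_i$ to the vector
$$
v_i=P_m\dots P_{i+1}u_i\,,\qquad i=1,\dots,m\,,
$$
where $v_m=u_m$. Let $U$ and $V$ be the matrices with columns $u_i$ and $v_i$, let $Q=P_m\dots P_1$, and let $T$ be the $m\times m$ triangular matrix with entries $T_{ji}=u_j\cdot u_i$ for $i\le j$ and $T_{ji}=0$ for $i>j$. The identities in the first lemma are familiar from the Kaczmarz method. For $m=n$ they imply Meany's inequality $1-\|Q\|^2\ge(\det U)^2$~\cite{Me}.

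\begin{lem}\label{lem:alg}
We have $U=VT$ and $VV^t=I-QQ^t$. If $m=n$ and the $u_i$ are linearly independent, then $\det V=\det U$, and $\xi_1,\dots,\xi_n$ is the basis dual to $v_1,\dots,v_n$.
\end{lem}

\begin{proof}
Set $W_i=P_m\dots P_{i+1}$, so that $W_m=I$ and $W_0=Q$. Since $W_{j-1}=W_jP_j$, we have $W_{j-1}=W_j-v_ju_j^t$ and $W_{j-1}W_{j-1}^t=W_jW_j^t-v_jv_j^t$. Summing over $j>i$ gives
\begin{equation}\label{eq:W}
W_i=I-\sum_{j>i}v_ju_j^t\,,\qquad W_iW_i^t=I-\sum_{j>i}v_jv_j^t\,.
\end{equation}
Apply the first identity to $u_i$ to get $U=VT$, and take $i=0$ in the second. Finally, $\det T=1$, and $V^{-1}U=T$ says that the rows of $V^{-1}$ are the vectors $\xi_j$.
\end{proof}

Eq.~\eqref{eq:sigma} follows. For the upper bound, use $\sigma|\xi_j|\le|U^t\xi_j|\le\sqrt n$. For the lower bound, $T+T^t=I+U^tU\ge I$ implies $\|T^{-1}\|\le2$, and hence $\sigma^{-1}=\|T^{-1}V^{-1}\|\le2\sum|\xi_j|$.

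\begin{lem}\label{lem:upper}
Eq.~\eqref{eq:per} holds for every $A\in\MM_R$. Equality holds if and only if the measures $D_{v_j}\one_{A_n}$, $j=1,\dots,n$, are mutually singular and each has total variation $2\omega_{n-1}R^{n-1}$.
\end{lem}

\begin{proof}
The set $A_j$ lies in $B_R$ and meets the lines parallel to $u_j$ in intervals. By Eq.~\eqref{eq:var}, $\|D_{u_j}\one_{A_j}\|\le2\omega_{n-1}R^{n-1}$. Eqs.~\eqref{eq:basic} and~\eqref{eq:var} show that $\|D_{P_uw}\one_{S_uE}\|\le\|D_w\one_E\|$ for all $u$, $w$, and $E$. Therefore
$$
\|D_{v_j}\one_{A_n}\|\le2\omega_{n-1}R^{n-1}\,.
$$
By Lemma~\ref{lem:alg}, $D\one_{A_n}=\sum_j\xi_jD_{v_j}\one_{A_n}$, and Eq.~\eqref{eq:per} follows from the triangle inequality. Since the $\xi_j$ are linearly independent, the triangle inequality is an equality exactly when the summands are mutually singular.
\end{proof}

We call $A\in\MM_R$ {\bf extremal} if it gives equality in Eq.~\eqref{eq:per}. The next two lemmas prepare the construction of such sets.

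A {\bf polyhedral set} in $\RR^k$ is a finite union of $k$-dimensional convex polytopes. We divide its boundary into finitely many non-overlapping $(k-1)$-dimensional convex polytopes, called {\bf faces}, on each of which the outer normal is constant. The set is in {\bf general position} if no face lies in a hyperplane through the origin, and no two faces with opposite outer normals lie in the same hyperplane. This property is preserved by invertible linear maps.

\begin{lem}\label{lem:generic}
Let $u_1,\dots,u_k$ be unit vectors in $\RR^k$, and let $r>0$. The sets $G$ for which $G$ and $S_{u_k}\dots S_{u_1}G$ are polyhedral, with the latter in general position, are dense in $\MM_r$.
\end{lem}

\begin{proof}
Let $\FF\subset\RR$ be the countable field generated by the coordinates of the $u_i$. Every set in $\MM_r$ can be approximated by a finite union of disjoint closed cubes in the interior of $B_r$, with rational vertices and sides parallel to the axes. Choose a small number $t>0$ that is transcendental over $\FF$, and form $G$ by moving each face of each cube outward by $t$.

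Call a face {\em admissible} if it has an outer normal $a\in\FF^k$, not necessarily of unit length, and lies in a hyperplane
$$
a\cdot x=q+pt\qquad\text{with } p,q\in\FF\,,\ p>0\,.
$$
The faces of $G$ are admissible. A polyhedral set with admissible faces is in general position. Indeed, $q+pt\ne0$. Moreover, if two faces in the same hyperplane had opposite outer normals $a$ and $a'=-\rho a$, then $\rho$ would be a positive element of $\FF$, and $q'+p't=-\rho(q+pt)$ would force $p'=-\rho p<0$.

It remains to show that if $E$ is polyhedral with admissible faces and $u\in\FF^k$ is a unit vector, then $S_uE$ is also polyhedral with admissible faces, up to a null set. Divide $P_uE$ into finitely many convex cells such that all lines $y+\RR u$ through the interior of a cell cross the same faces of $E$. If these faces have outer normals $a_j$ and equations $a_j\cdot x=q_j+p_jt$, then on that cell
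$$
\ell(y)=\sum_j\frac{q_j+p_jt-a_j\cdot y}{|a_j\cdot u|}\,.
$$
Hence $S_uE$ is polyhedral. Its top and bottom faces over the cell satisfy
$$
\Bigl(\pm2u+\sum_j\frac{P_ua_j}{|a_j\cdot u|}\Bigr)\cdot x=\sum_j\frac{q_j+p_jt}{|a_j\cdot u|}\,.
$$
The vector in parentheses is an outer normal, so these faces are admissible. Any other face of $S_uE$ is parallel to $u$, and $\ell$ jumps down across it in the direction of its outer normal. Such a jump can only be caused by a face of $E$ in the same hyperplane with the same outer normal. Thus these faces are admissible as well.
\end{proof}

The following lemma is the key step. The choice of the function $\lambda$ in its proof is taken from~\cite[Section 2]{CCHK}, where it is used to make a union of scaled faces small. Here we must also keep faces of opposite orientation apart.

\begin{lem}\label{lem:align}
Let $E_1,\dots,E_N$ be polyhedral sets in general position in $\RR^k$, let $I_1,\dots,I_N$ be disjoint bounded measurable subsets of $\RR$, and fix $b\in\RR^k$ and $0<\delta<1$. There exists a measurable function $\lambda:\bigcup I_\alpha\to[1-\delta,1]$ such that the derivative of
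$$
g=\sum_\alpha\int_{I_\alpha}\one_{\lambda(s)E_\alpha+sb}\,ds
$$
is singular with respect to Lebesgue measure, and
$$
\|Dg\|=\sum_\alpha\Per(E_\alpha)\int_{I_\alpha}\lambda(s)^{k-1}\,ds\,.
$$
\end{lem}

\begin{proof}
List the faces of all the sets as $F_1,F_2,\dots$. Say that $F_j$ belongs to $E_{\alpha(j)}$, has outer unit normal $\nu_j$, and lies in the hyperplane $\nu_j\cdot x=c_j$. Then $Dg=-\sum_{j\ge1}\nu_j\mu_j$, where
$$
\mu_j(Z)=\int_{I_{\alpha(j)}}\HH^{k-1}\bigl(Z\cap(\lambda(s)F_j+sb)\bigr)\,ds\,.
$$
Let $\mu_0$ be Lebesgue measure on a ball that contains the supports of these measures for all $\lambda$. It suffices to find $\lambda$ such that $\mu_i\perp\mu_j$ whenever $j\ge1$ and either $i=0$ or $\nu_i\ne\nu_j$.

The measurable functions $\lambda:\bigcup I_\alpha\to[1-\delta,1]$ form a complete metric space under the $L^1$-distance. By dominated convergence, the integral of a continuous function against $\mu_j$ depends continuously on $\lambda$. Hence
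$$
\|\mu_i\|+\|\mu_j\|-\|\mu_i-\mu_j\|
$$
is a nonnegative, upper semicontinuous function of $\lambda$. It vanishes precisely when $\mu_i\perp\mu_j$, so this condition defines a $G_\delta$-set. By Baire's theorem, we only need to show that the set is dense for each single pair $i,j$ as above.

Let $\lambda_0$ take values in a compact subinterval of $(1-\delta,1)$. Such functions are dense. Set $\beta=\nu_j\cdot b$, and let $Y$ be a finite set that forms a sufficiently fine net in a sufficiently long interval. Since $c_j\ne0$, we can change $\lambda_0$ on $I_{\alpha(j)}$ by a uniformly small amount to obtain a measurable function $\lambda$ with
$$
c_j\lambda(s)+\beta s\in Y\qquad\text{for all } s\in I_{\alpha(j)}\,.
$$
Then $\mu_j$ is carried by the finite union of hyperplanes $Z=\{x:\nu_j\cdot x\in Y\}$. We have $\mu_i(Z)=0$ if $i=0$, and also if $\nu_i\ne\pm\nu_j$.

In the remaining case $\nu_i=-\nu_j$, the face $F_i$ lies in the hyperplane $\nu_j\cdot x=c'$, where $c'=-c_i$. Then $\mu_i(Z)=0$ provided that
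\begin{equation}\label{eq:avoid}
c'\lambda(s)+\beta s\notin Y\qquad\text{for almost every } s\in I_{\alpha(i)}\,.
\end{equation}
If $\alpha(i)\ne\alpha(j)$, then $\lambda=\lambda_0$ on $I_{\alpha(i)}$, and we choose $Y$ to avoid the countably many values that $c'\lambda_0(s)+\beta s$ takes on sets of positive measure. If $\alpha(i)=\alpha(j)$, then $\rho=c'/c_j\ne1$ by general position, and
$$
c'\lambda(s)+\beta s\ \in\ \rho Y+(1-\rho)\beta s\,.
$$
For $\beta\ne0$, the right hand side meets $Y$ for only finitely many $s$. For $\beta=0$, we choose $Y$ disjoint from $\rho Y$. In each case Eq.~\eqref{eq:avoid} holds.
\end{proof}

\begin{thm}[Typical sets are extremal]\label{thm:typical}
Let $u_1,\dots,u_n$ be linearly independent unit vectors in $\RR^n$. The extremal sets form a dense $G_\delta$-subset of $\MM_R$. If $A$ is extremal, then the outer normal of $A_n$ takes almost everywhere only the $2n$ values $\pm\xi_j/|\xi_j|$, each on a set of area $\omega_{n-1}R^{n-1}|\xi_j|$.
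\end{thm}

\begin{proof}
If $A$ is extremal, then by Lemma~\ref{lem:upper} only one of the numbers $\nu\cdot v_j$ is non-zero at almost every point of $\partial^*A_n$. There, $\nu=\pm\xi_j/|\xi_j|$ and $\nu\cdot v_j=\pm1/|\xi_j|$. The areas are determined by $\int|\nu\cdot v_j|=2\omega_{n-1}R^{n-1}$ and $\int\nu\cdot v_j=0$.

We prove the first claim by induction on $n$, taking $R=1$ by scaling. For $n=1$, every set of positive measure is extremal. Let $n\ge2$. The map $A\mapsto\Per(A_n)$ is lower semicontinuous, so the sets that come within a given distance of equality in Eq.~\eqref{eq:per} form an open subset of $\MM_1$. By Baire's theorem, it suffices to construct, for each $A\in\MM_1$ and $0<\eps<1$, a set $C\in\MM_1$ with
\begin{equation}\label{eq:goal}
\Vol(A\triangle C)=O(\eps)\,,\qquad\Per(C_n)\ge2\omega_{n-1}(X+1)-O(\eps)\,.
\end{equation}
Here $X=\sum_{j<n}|\xi_j|$, and we have used that $\xi_n=u_n$. The implied constants depend only on the directions.

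Write $u=u_n$ and $P=P_n$. Let $H$ be the span of $u_1,\dots,u_{n-1}$, and let $e$ be its unit normal with $\kappa=e\cdot u>0$. The map $P:H\to u^\perp$ is invertible, with Jacobian $\kappa$. The {\em slice} of a set $E$ at height $s$ is $\{x\in H:x+se\in E\}$. The first $n-1$ symmetrizations act on each slice separately, as the corresponding composition $S'$ of symmetrizations in $H$.

\smallskip
{\em Step 1: Choice of the slices.} The slices of $B$ are balls of radius $r(s)=\sqrt{1-s^2}$, and $\omega_{n-2}\int_{-1}^1r(s)^{n-2}ds=\omega_{n-1}$. Approximating $A$ by a finite union of boxes and subdividing, we find disjoint intervals $J_1,\dots,J_N\subset(-1,1)$, radii $0<r_\alpha\le\inf_{J_\alpha}r$, and measurable sets $G_\alpha\subset H\cap B_{r_\alpha}$ such that
\begin{equation}\label{eq:stack}
\Vol\Bigl(A\triangle\bigcup_\alpha(G_\alpha+J_\alpha e)\Bigr)<\eps\,,\qquad
\omega_{n-2}\sum_\alpha|J_\alpha|\,r_\alpha^{n-2}>\omega_{n-1}-\eps\,.
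\end{equation}
By the inductive hypothesis, we may assume that each $G_\alpha$ is extremal in $H\cap B_{r_\alpha}$ for the directions $u_1,\dots,u_{n-1}$. Set $E_\alpha=PS'G_\alpha\subset u^\perp$.

The vectors $v_j'=P_{n-1}\dots P_{j+1}u_j\in H$ satisfy $Pv_j'=v_j$ for $j<n$. By Lemma~\ref{lem:upper} in $H$ and a change of variables, the measures $D_{v_j}\one_{E_\alpha}$ with $j<n$ are mutually singular, and each has total variation $2\kappa\omega_{n-2}r_\alpha^{n-2}$. The vectors $\xi_1,\dots,\xi_{n-1}$ lie in $u^\perp$ and form the basis of $u^\perp$ dual to $v_1,\dots,v_{n-1}$. Hence the perimeter of $E_\alpha$ in $u^\perp$ equals $2\kappa\omega_{n-2}r_\alpha^{n-2}X$.

Using Lemma~\ref{lem:generic} and lower semicontinuity, we change each $G_\alpha$ slightly within its ball, preserving Eq.~\eqref{eq:stack}, so that $E_\alpha=PS'G_\alpha$ is polyhedral, in general position, and satisfies
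\begin{equation}\label{eq:slice}
\Per(E_\alpha)\ge(1-\eps)\,2\kappa\omega_{n-2}r_\alpha^{n-2}X\,.
\end{equation}

\smallskip
{\em Step 2: Construction of $C$.} Fix a dense open set $\Omega\subset(-1,1)$ of measure less than $\eps$, and let $I_\alpha=J_\alpha\setminus\Omega$. Choose $\delta>0$ so small that $(1-\delta)^{n-2}\ge1-\eps$, and that dilation by a factor in $[1-\delta,1]$ changes each $G_\alpha$ by less than $\eps$ in measure. Apply Lemma~\ref{lem:align} in $u^\perp$, with $b=Pe$, to obtain functions $\lambda$ and $g$. Eqs.~\eqref{eq:stack} and~\eqref{eq:slice} give
$$
\|Dg\|\ge2\kappa\omega_{n-1}X-O(\eps)\,.
$$
Define $C\subset B$ by taking its slice at height $s$ to be $\lambda(s)G_\alpha$ for $s\in I_\alpha$, the full ball $H\cap B_{r(s)}$ for $s\in\Omega$, and empty otherwise. Then $\Vol(A\triangle C)=O(\eps)$.

\smallskip
{\em Step 3: The perimeter of $C_n$.} The slices of $C_{n-1}$ are $\lambda(s)S'G_\alpha$ for $s\in I_\alpha$, and the full balls for $s\in\Omega$. Parametrizing the lines parallel to $u$ by height, we see that the length function of $C_{n-1}$ and $C_n$ in the direction $u$ is
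$$
\ell=\kappa^{-1}(g+h)\,,\qquad\text{where}\quad h=\int_\Omega\one_{P(H\cap B_{r(s)})+sPe}\,ds\,.
$$
Note that $\|Dh\|=O(\eps)$. Since $\Omega$ is open and dense, $h$ is positive on the entire open unit ball of $u^\perp$.

Let $Z\subset u^\perp$ be a Borel null set that carries $Dg$. By Lemma~\ref{lem:upper}, $C_n$ has finite perimeter. Testing with vector fields that are constant along $u$ shows that $D\ell$ is the image of the measure $PD\one_{C_n}$ under the map $P$. Therefore
$$
|D\one_{C_n}|(Z+\RR u)\ \ge\ |D\ell|(Z)\ \ge\ \kappa^{-1}(\|Dg\|-\|Dh\|)\ \ge\ 2\omega_{n-1}X-O(\eps)\,.
$$
On the complement of the cylinder $Z+\RR u$, slicing along $u$ gives
$$
|D_u\one_{C_n}|\bigl(\RR^n\setminus(Z+\RR u)\bigr)=2\HH^{n-1}(\{\ell>0\}\setminus Z)=2\omega_{n-1}\,.
$$
Adding the two contributions proves Eq.~\eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:per}]
The inequality is Lemma~\ref{lem:upper}, and Theorem~\ref{thm:typical} provides an extremal set. Approximate this set in measure by compact subsets. Since $A\mapsto\Per(A_n)$ is lower semicontinuous, the resulting perimeters converge to the right hand side of Eq.~\eqref{eq:per}.
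\end{proof}

We do not know whether, in general, there is an extremal set that is itself compact.

\smallskip
Maximizing over all directions with a given determinant yields the optimal form of Eq.~\eqref{eq:BC}. It is strictly stronger than Eq.~\eqref{eq:BC} unless the directions are orthonormal.

\begin{cor}\label{cor:det}
Let $n\ge2$ and $d=|\det(u_1,\dots,u_n)|>0$. Every measurable set $A\subset B_R$ satisfies
$$
\Per(A_n)\ \le\ 2\omega_{n-1}R^{n-1}\Bigl(1+\sqrt{(n-1)(n-2+d^{-2})}\Bigr)\,.
$$
For every $d\in(0,1]$, equality holds for some choice of the directions and of $A$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:alg}, the eigenvalues of $(VV^t)^{-1}$ are at least $1$ and have product $d^{-2}$. Hence $\sum|\xi_j|^2=\tr(VV^t)^{-1}\le n-1+d^{-2}$. Since $|\xi_n|=1$, the bound follows from the Cauchy--Schwarz inequality.

Equality holds throughout if
$$
V=I-(1-d)ww^t\,,\qquad w=\frac{e_1+\dots+e_{n-1}}{\sqrt{n-1}}\,,
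$$
because then $|\xi_j|^2=1+(d^{-2}-1)/(n-1)$ for all $j<n$. To find directions that produce this matrix, set $u_n=e_n$ and work backwards. Suppose that $u_{i+1},\dots,u_n$ have been chosen. Since $VV^t\le I$, Eq.~\eqref{eq:W} gives $v_iv_i^t\le W_iW_i^t$, and so $v_i=W_iz$ for some $z$ with $|z|\le1$. As $W_iu_{i+1}=0$, we can add a multiple of $u_{i+1}$ to $z$ to obtain a unit vector $u_i$ with $W_iu_i=v_i$. Now apply Theorem~\ref{thm:per}.
\end{proof}

Burchard and Chambers also proved Eq.~\eqref{eq:BC} for the {\bf two-sided Minkowski perimeter} of a compact set,
$$
\PerM(E)=\limsup_{r\to0}\frac1{2r}\Vol(\partial E+B_r)\,,
$$
which satisfies $\Per(E)\le\PerM(E)$, see~\cite{BC}. This quantity is sensitive to null sets. For compact $E$ we therefore define $S_uE$ pointwise, replacing each non-empty intersection with a line $y+\RR u$ by a closed, possibly degenerate, centered interval. Then $S_uE$ is compact and contains $P_uE$. The one-dimensional Brunn--Minkowski inequality gives
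\begin{equation}\label{eq:sum}
S_uE+S_uK\subset S_u(E+K)
\end{equation}
for compact sets $E$ and $K$. The next lemma is a flexible version of~\cite[Lemma 2]{BC}, with the same proof.

\begin{lem}\label{lem:parallel}
Let $u_1,\dots,u_m$ be unit vectors and $\beta_1,\dots,\beta_m\ge0$. Suppose that $K_0=\{0\},K_1,\dots,K_m$ are non-empty compact sets with
$$
K_k\subset S_{u_k}K_{k-1}+\beta_k[-u_k,u_k]\qquad(1\le k\le m)\,,
$$
and that $B_\rho\subset K_m$ for some $\rho>0$. Then for every compact set $A\subset B_R$,
$$
\PerM(A_m)\le\frac{2\omega_{n-1}R^{n-1}}{\rho}\sum_{k=1}^m\beta_k\,.
$$
\end{lem}

\begin{proof}
Write $E\ominus K=\{x:x+K\subset E\}$ and $\beta=\sum\beta_k$. For $\delta>0$, let $L_k=\delta\beta_k[-u_k,u_k]$. Eq.~\eqref{eq:sum} implies
\begin{align*}
A_k+\delta K_k&\ \subset\ S_{u_k}(A_{k-1}+\delta K_{k-1})+L_k\,,\\
A_k\ominus\delta K_k&\ \supset\ S_{u_k}(A_{k-1}\ominus\delta K_{k-1})\ominus L_k\,.
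\end{align*}
The symmetrized sets on the right lie in $B_{R+\delta\beta}$. Adding or subtracting $L_k$ changes the length of each of their intervals in the direction $u_k$ by at most $2\delta\beta_k$. Summing over $k$, we obtain
$$
\Vol(A_m+\delta K_m)-\Vol(A_m\ominus\delta K_m)\le4\omega_{n-1}(R+\delta\beta)^{n-1}\delta\beta\,.
$$
For $r<\delta\rho$, the set $\partial A_m+B_r$ lies in $(A_m+\delta K_m)\setminus(A_m\ominus\delta K_m)$. Let $\delta$ decrease to $r/\rho$, divide by $2r$, and send $r\to0$.
\end{proof}

Suppose that $u_1,\dots,u_m$ span $\RR^n$. By Lemma~\ref{lem:alg}, the matrix $\Gamma=VV^t$ is invertible, and $x=\sum_k(x\cdot\Gamma^{-1}v_k)v_k$ for all $x$. Take $\beta_k=|\Gamma^{-1}v_k|$ and $K_k=P_kK_{k-1}+\beta_k[-u_k,u_k]$. Then $K_m=\sum\beta_k[-v_k,v_k]$ contains $B$, and therefore
\begin{equation}\label{eq:general}
\PerM(A_m)\le2\omega_{n-1}R^{n-1}\sum_{k=1}^m|\Gamma^{-1}v_k|\le2\omega_{n-1}R^{n-1}\sqrt{m\,\tr\Gamma^{-1}}\,.
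\end{equation}
For $m=n$ we have $\Gamma^{-1}v_k=\xi_k$, so Theorem~\ref{thm:per} has the following consequence.

\begin{cor}\label{cor:mink}
Under the assumptions of Theorem~\ref{thm:per}, the supremum of $\PerM(A_n)$ over compact sets $A\subset B_R$ also equals $2\omega_{n-1}R^{n-1}\sum|\xi_j|$.
\end{cor}

\medskip
We now turn to sequences of more than $n$ directions, for which we do not have an exact formula. The relevant parameter is
$$
\gamma=\sqrt{1-\|P_m\dots P_1\|^2}\,,
$$
whose square is the smallest eigenvalue of $\Gamma$. In the plane, $\gamma^2=1-\prod_{k=2}^m\cos^2\theta_k$, where $\theta_k$ is the angle between $u_{k-1}$ and $u_k$. For small angles it is governed by the sum $\sum\theta_k^2$, which also plays a central role in the convergence results of~\cite{BBGV}.

\begin{thm}[Longer sequences]\label{thm:long}
Let $u_1,\dots,u_m$ be unit vectors that span $\RR^n$, where $n\ge2$, and let $M$ be the supremum of $\Per(A_m)$ over compact sets $A\subset B_R$. Then
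$$
\frac{\omega_nR^{n-1}}{50\,\gamma}\ \le\ M\ \le\ \frac{2\sqrt{mn}\,\omega_{n-1}R^{n-1}}{\gamma}\,.
$$
If $n=2$, then $M\le20R/\gamma$ for every $m$.
\end{thm}

\begin{proof}
We may take $R=1$. The general upper bound follows from Eq.~\eqref{eq:general}.

For the lower bound, choose a unit vector $w$ with $|Qw|=\|Q\|$, and set $w_0=w$, $w_k=P_kw_{k-1}$, and $c_k=w_{k-1}\cdot u_k$. Then $\sum c_k^2=\gamma^2$. Let $\tau=1/(8\gamma)$, and consider the striped set
$$
A=\{x\in B:\cos(\tau w\cdot x-\varphi)\ge0\}\,.
$$
We follow the quantities
$$
f_k=\int_{A_k}e^{i\tau w_k\cdot x}\,dx\,,\qquad I_k=\int_{A_k}|x|^2\,dx\,.
$$
The positive part of the cosine has mean $1/\pi$, so we can choose the phase $\varphi$ such that $|f_0|\ge\omega_n/\pi$.

Fix $k$. For $y\in u_k^\perp$, let $J=\{t:y+tu_k\in A_{k-1}\}$, with length $\ell(y)$ and first moment $p(y)=\int_Jt\,dt$. If $\ell>0$, then
$$
\int_Jt^2\,dt=\frac{p^2}\ell+\int_J\Bigl(t-\frac p\ell\Bigr)^2dt\ \ge\ \frac{p^2}\ell+\frac{\ell^3}{12}\,.
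$$
Thus $\int p^2/\ell\,dy\le I_{k-1}-I_k$, and so $\int|p|\,dy\le\sqrt{\omega_n(I_{k-1}-I_k)}$. Since $w_{k-1}\cdot(y+tu_k)=w_k\cdot y+c_kt$, expanding $e^{i\tau c_kt}$ to first order yields
$$
|f_{k-1}-f_k|\le\tau|c_k|\sqrt{\omega_n(I_{k-1}-I_k)}+\tfrac12\tau^2c_k^2\,\omega_n\,.
$$
Summing over $k$ and using $I_0\le\omega_n$, we find that $|f_m-f_0|\le(\frac18+\frac1{128})\omega_n$, and hence $|f_m|\ge\omega_n/6$. Integration by parts gives
$$
M\ge\Per(A_m)\ge\tau|w_m||f_m|\ge\frac{\|Q\|\,\omega_n}{48\gamma}\,.
$$
Also $M\ge\Per(B)\ge\omega_n$. Since $\|Q\|^2+\gamma^2=1$, the lower bound follows.

Now let $n=2$. Deleting consecutive repetitions, we may assume that $\sin\theta_k\ne0$ for all $k$. Set $t_k=1-\prod_{j=2}^k\cos^2\theta_j$, so that $t_1=0$ and $t_m=\gamma^2$, and put $t_{m+1}=t_m$. Define
$$
b_k=\sqrt{t_{k+1}}\,,\qquad\rho_1=0\,,\qquad\rho_{k+1}^2=\rho_k^2\cos^2\theta_{k+1}+b_k^2\sin^2\theta_{k+1}\,.
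$$
For $k<m$, abbreviate $c=\cos\theta_{k+1}$ and $s=\sin\theta_{k+1}$. From $t_{k+1}=t_kc^2+s^2$ and $0\le t_{k+1}-t_k\le s^2$ we obtain
$$
t_k^2c^2+t_{k+1}s^2\ \le\ t_{k+1}^2\ \le\ t_k^2c^2+2t_{k+1}s^2\,.
$$
By induction, $t_k/\sqrt2\le\rho_k\le t_k$. In particular, $\rho_k\le b_k$, and $\rho_k$ is nondecreasing.

Let $K_k$ be the centered solid ellipse with semi-axis $b_k$ along $u_k$ and semi-axis $\rho_k$ perpendicular to it; for $k=1$ this is a segment. The set $S_{u_{k+1}}K_k$ is an ellipse of the same area, with semi-axis $\rho_{k+1}$ perpendicular to $u_{k+1}$ and hence $b_k\rho_k/\rho_{k+1}$ along $u_{k+1}$. The assumptions of Lemma~\ref{lem:parallel} hold with $\rho=\rho_m\ge\gamma^2/\sqrt2$ and
$$
\beta_1=b_1\,,\qquad\beta_{k+1}=b_{k+1}-b_k\rho_k/\rho_{k+1}\ge0\,.
$$
Since $b_k\le2^{1/4}\sqrt{\rho_{k+1}}$ for $k<m$, and $\rho_m\le\gamma^2$,
$$
\sum_{k=1}^m\beta_k=b_m+\sum_{k<m}b_k\frac{\rho_{k+1}-\rho_k}{\rho_{k+1}}
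\le\gamma+2^{1/4}\int_0^{\rho_m}\frac{d\rho}{\sqrt\rho}\le(1+2^{5/4})\gamma\,.
$$
We conclude that $M\le4\sqrt2\,(1+2^{5/4})/\gamma<20/\gamma$.
\end{proof}

In the plane, the theorem determines $M$ up to an absolute constant for every finite sequence of directions. For $n\ge3$, we do not know whether the factor $\sqrt m$ can be removed.

\medskip
Our last observation concerns random directions. It was shown in~\cite[Corollary 2]{BC} that the expected perimeter after $n+1$ independent, uniformly distributed symmetrizations is at most $\omega_{n-1}R^{n-1}$ times a constant that grows exponentially with $n$. Eq.~\eqref{eq:general} gives a polynomial constant, even if the set is chosen after the directions.

\begin{cor}\label{cor:random}
If $u_1,\dots,u_{n+1}$ are independent and uniformly distributed on the unit sphere, then the supremum $M$ in Theorem~\ref{thm:long} satisfies
$$
E(M)\le\sqrt{2\pi}\,(n+1)^3\,\omega_{n-1}R^{n-1}\,.
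$$
\end{cor}

\begin{proof}
Let $m=n+1$. The function $\Phi(\Gamma)=\sqrt{\tr\Gamma^{-1}}$ is decreasing and convex on positive definite matrices. Since $U=VT$ and $\|T\|\le m$, we have $\Phi(VV^t)\le m\,\Phi(UU^t)$. Realize the $u_i$ as the normalized columns of a standard Gaussian $n\times m$ matrix $G$. Then $E(GG^t\mid U)=nUU^t$, and Jensen's inequality gives $E\,\Phi(UU^t)\le\sqrt n\,E\,\Phi(GG^t)$.

The $i$-th diagonal entry of $(GG^t)^{-1}$ is $d_i^{-2}$, where $d_i$ is the distance of the $i$-th row of $G$ from the span of the other rows. This distance is distributed as the length of a standard Gaussian vector in $\RR^2$. Hence
$$
E\,\Phi(GG^t)\le\sum_{i=1}^nE(d_i^{-1})=n\sqrt{\pi/2}\,,
$$
and the claim follows from Eq.~\eqref{eq:general}.
\end{proof}

\end{document}
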